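\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\kb}{\overline{k}}

\theoremstyle{plain}
\newtheorem*{maintheorem*}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
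\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Hasse zeta functions of almost commutative rings and simple modules of Lie algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that the Kurokawa--Fukaya zeta function of an almost commutative ring
  $A$ converges for $\Re s > \dim \gr A$, and that this is the exact abscissa for
  the enveloping algebra of any Lie algebra which is free of finite rank. The
  proof rests on a bound of Lang--Weil type for simple modules, uniform in the
  characteristic.

  We also show that an $n$-dimensional Lie algebra over $\FF_q$, of
  characteristic large with respect to $n$, has at most $q^n$ absolutely simple
  modules, with equality if and only if it is solvable.
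\end{abstract}

\section{Introduction}

Let $A$ be a finitely generated ring, not necessarily commutative. Following
Kurokawa \cite{Kurokawa} and Fukaya \cite{Fukaya-1998}, its
\textbf{Hasse zeta function} is
\begin{equation}
  \label{eqn:product}
  \zeta (A,s) = \prod_M \frac{1}{1 - |\End_A (M)|^{-s}},
\end{equation}
where $M$ runs over the isomorphism classes of finite simple $A$-modules. For an
algebra $B$ over a finite field, let $N (B)$ be the number of isomorphism classes
of finite-dimensional absolutely simple $B$-modules. Then
\begin{equation}
  \label{eqn:log}
  \log \zeta (A,s) = \sum_p \sum_{e \ge 1}
  \frac{N (A \otimes \FF_{p^e})}{e}\,p^{-es}.
\end{equation}
If $A$ is commutative, this is the zeta function of the scheme $\Spec A$, and its
abscissa of convergence is the Krull dimension of $A$ \cite{Serre}.

In the noncommutative case, Fukaya related the convergence of
\eqref{eqn:product} to the Gelfand--Kirillov dimension \cite{Fukaya-1998}. Finite
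Gelfand--Kirillov dimension does not by itself imply convergence
(Example~\ref{ex:divergence}). We consider the classical setting in which this
dimension is governed by a Hilbert polynomial.

Let $R$ be a finitely generated commutative ring. An $R$-algebra $A$ is
\textbf{almost commutative} if it has an exhaustive filtration
$A_0 \subseteq A_1 \subseteq \cdots$ such that $A_0$ is the image of $R$, the
$R$-module $A_1$ is finitely generated, $A_i = A_1^i$ for $i \ge 1$, and $\gr A$
is commutative. These are the quotients of the enveloping algebras $U (\fg)$,
where $\fg$ is a Lie algebra which is finitely generated as an $R$-module. For
such rings the convergence problem reads as follows.

\begin{problem*}
  Does $\zeta (A,s)$ converge for $\Re s > \dim \gr A$?
\end{problem*}

For a solvable Lie algebra $\fg$, free of rank $n$ over $R$, Fukaya proved that
$\zeta (U (\fg),s) = \zeta (R,s-n)$ \cite{Fukaya-1996}. She also computed the
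zeta function of $U (\mathfrak{sl}_2)$ \cite{Fukaya-1998}. As far as we know, the
problem has remained open for general Lie algebras, even without passing to a
quotient. A related zeta function, attached to groups, is studied by Corob Cook,
Kionke, and Vannacci in \cite{CKV}.

Convergence in \emph{some} half-plane follows from the work of Zassenhaus
\cite{Zassenhaus}, because in characteristic $p$ an enveloping algebra is finite
over a central polynomial ring. However, its rank over that ring is a power of
$p$, and so is, in general, the number of simple modules over a geometric point.
To reach the right half-plane, one has to show that on average only boundedly
many of these modules are rational.

\begin{maintheorem*}
  Let $R \ne 0$ be a finitely generated commutative ring.
  \begin{enumerate}
  \item[1)] For every almost commutative $R$-algebra $A$, the product
    $\zeta (A,s)$ converges absolutely for $\Re s > \dim \gr A$.

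  \item[2)] Let $\fg$ be a Lie algebra which is free of rank $n$ over $R$, and
    put $d = \dim R + n$. Then
    \[ \zeta (U (\fg),s) = \zeta (R,s-n)\,E (s), \]
    where the Dirichlet series $\log E (s)$ converges absolutely for
    $\Re s > d - \frac12$, and even for $\Re s > d-1$ if $R$ is flat over $\ZZ$.
    In particular, the abscissa of convergence of $\zeta (U (\fg),s)$ is $d$.
  \end{enumerate}
\end{maintheorem*}

The number $d-1$ cannot be lowered: for $\mathfrak{sl}_l (\ZZ)$ there is a branch
point at $s = d-1$, whose exponent is the proportion of derangements in the
symmetric group $S_l$ (Example~\ref{ex:branch}).

We deduce the main theorem from two statements over finite fields. Here $\delta$
denotes the Gelfand--Kirillov dimension.

\begin{theorem}
  \label{thm:uniform}
  For all $n,m \ge 1$ there is a constant $C$ with the following property. Let
  $\fg$ be a Lie algebra of dimension at most $n$ over any finite field $\FF_q$,
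  and let $B$ be the quotient of $U (\fg)$ by a two-sided ideal generated in
  degrees at most $m$. Then $N (B) \le C\,q^{\delta (B)}$.
\end{theorem}

\begin{theorem}
  \label{thm:sharp}
  For every $n$ there are constants $p_0$ and $C$ such that each $n$-dimensional
  Lie algebra $\fg$ over a field $\FF_q$ of characteristic $p > p_0$ satisfies
  \[ q^n - C\,p\,q^{n-2} \le N (U (\fg)) \le q^n. \]
  The second inequality is an equality if and only if $\fg$ is solvable.
\end{theorem}

The equality for solvable $\fg$ is Fukaya's. The reduction to semisimple Lie
algebras uses the Mackey method, in the form developed by Dixmier \cite{Dixmier}
and Duflo \cite{Duflo} in characteristic $0$, and by Weisfeiler and Kac
\cite{WK} in characteristic $p$ (see also \cite{SF}). What we add is that each
step can be made compatible with ideals and with rational structures, using data
whose size does not grow with $p$. A passage from characteristic $0$ to large
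characteristic was used by Martin, Stewart, and Topley \cite{MST} to find the
maximal dimension of a simple module.

We do not treat filtered rings for which $\gr A$ needs generators of degree
greater than $1$, and we do not know whether $N (U (\fg)) \le q^n$ holds in small
characteristic.

\subsection*{Outline of the paper}

In \S\ref{sec:counting} we compare the invariants $N$ and $\delta$, and dispose
of any finite set of primes. Semisimple Lie algebras are treated in
\S\ref{sec:semisimple}.

Then \S\ref{sec:operations} describes the behavior of $N$ with respect to
$p$-envelopes, abelian ideals, and Heisenberg ideals. In \S\ref{sec:results} we
combine these results to prove the theorems stated above, and we give two
examples.

The known facts about semisimple Lie algebras that we need are collected in
Appendix~\ref{app}.

\subsection*{Notation}

Throughout, $k$ is a finite field with $q$ elements and of characteristic $p$,
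and $\kb$ is an algebraic closure. Modules over $k$-algebras are
finite-dimensional unless stated otherwise. Since finite division rings are
commutative, $N (B)$ is also the number of isomorphism classes of simple
$B \otimes \kb$-modules fixed by the Frobenius of $k$.

We put $\delta (0) = -\infty$. We use the following standard properties of
$\delta$ \cite[Chapter~8]{MR}: it does not change under extension of the base
field; if $B$ is almost commutative, then $\delta (B) = \dim \gr B$; and if $B$
is finite over a finitely generated central subalgebra $Z$, then
$\delta (B) = \dim Z$.

A quantity is \textbf{bounded} if it has an upper bound depending only on the
integers $n$ and $m$ under discussion. The letters $C$ and $c$ stand for positive
constants depending only on $n$ and $m$, and the same goes for the constants
implied by $O (\cdot)$. We say that $p$ is \textbf{large} if it exceeds such a
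constant.

\section{Counting simple modules}
\label{sec:counting}

\begin{definition}
  A \textbf{presentation of size $(n,m)$} over a field consists of a Lie algebra
  $\fg$ of dimension at most $n$, an ordered basis of $\fg$, and a list of
  $\binom{n+m}{m}$ elements of $U (\fg)$ of degree at most $m$, called
  relations. The algebra that it presents is the quotient of $U (\fg)$ by the
  two-sided ideal generated by the relations.
\end{definition}

The list is long enough to span any space of elements of degree at most $m$.
Recording structure constants and Poincar\'e--Birkhoff--Witt (PBW) coefficients,
we identify presentations with the field-valued points of an affine scheme
$T_{n,m}$ of finite type over $\ZZ$.

\begin{lemma}
  \label{lemma:constructible}
  The Gelfand--Kirillov dimension of the presented algebra is a constructible
  function on $T_{n,m}$.

  \begin{proof}
    Let $\mathcal{B}$ be the universal presented algebra over an integral closed
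    subscheme $S \subseteq T_{n,m}$, with the filtration by degree. By generic
    flatness, $\gr \mathcal{B}$ is flat over a dense open subset of $S$. Over
    this subset the formation of $\gr$ commutes with base change, and the Hilbert
    function of the fibers is constant. We conclude by Noetherian induction.
  \end{proof}
\end{lemma}

A subset $\Sigma \subseteq \kb^{\,a}$ is \textbf{of bounded type} if it is a
geometric fiber of a constructible subset of $\mathbb{A}^a_T$, where $T$ is of
finite type over $\ZZ$, and both $T$ and the subset belong to a finite list
depending only on $(n,m)$. The closure of such a set has bounded degree, so that
\begin{equation}
  \label{eqn:LW}
  |\Sigma \cap k^a| \le C\,q^{\dim \Sigma}.
\end{equation}
If moreover $\Sigma$ is defined over $k$ and has a unique geometric component of
top dimension, then
$|\Sigma \cap k^a| = q^{\dim \Sigma}\,(1 + O (q^{-1/2}))$ by \cite{LW}.

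For the rest of this section, $B$ is a $k$-algebra with a presentation of size
$(n,m)$. For $x \in \fg$, the operators $(\ad x)^{p^i}$ with $0 \le i \le n^2$ are
linearly dependent. Hence some nonzero combination of the elements $x^{p^i}$ is
central in $U (\fg)$. Applying this to a basis of $\fg$, we obtain a finitely
generated central subalgebra $Z_0 \subseteq B$ such that $B$ is generated by
$p^{n^3}$ elements as a $Z_0$-module.

Let $\Rep_l (B)$ be the variety of surjective homomorphisms from $B$ to the
algebra of $l \times l$ matrices. The group $\PGL_l$ acts freely on it, and
\begin{equation}
  \label{eqn:Rep}
  N (B) = \sum_{l \ge 1} \frac{|\Rep_l (B) (k)|}{|\PGL_l (k)|}.
\end{equation}

\begin{lemma}
  \label{lemma:dimension}
  The variety $\Rep_l (B)$ is empty for $l^2 > p^{n^3}$, and
  \[ \delta (B) = \max_l \bigl(\dim \Rep_l (B) - l^2 + 1\bigr) =
    \limsup_{e \to \infty} \frac{\log N (B \otimes_k \FF_{q^e})}{\log q^e}. \]

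  \begin{proof}
    The fiber of $B$ at a geometric point of $\Spec Z_0$ has dimension at most
    $p^{n^3}$, and it is nonzero because $B$ is a faithful finite $Z_0$-module.
    This gives the first claim. It also shows that
    $\coprod_l \Rep_l (B) \to \Spec Z_0$ is surjective and that its geometric
    fibers are finite unions of orbits. The first equality follows. The second
    comes from \eqref{eqn:Rep} and \cite{LW}.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{prop:fixed-p}
  With implied constants which may also depend on $p$, we have
  \[ N (B) = O (q^{\delta (B)}), \qquad
    N (U (\fg)) = q^{\dim \fg}\,(1 + O (q^{-1/2})). \]

  \begin{proof}
    For fixed $p$, the sum \eqref{eqn:Rep} has boundedly many nonzero terms, and
    the varieties $\Rep_l (B)$ are of bounded type. The first estimate follows
    from \eqref{eqn:LW} and Lemma~\ref{lemma:dimension}.

    The algebra $U (\fg) \otimes \kb$ is a domain, finite over its center. It is
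    therefore an Azumaya algebra, say of degree $l_0$, over a dense open subset
    of the spectrum of the center. The part of $\coprod_l \Rep_l (U (\fg))$ above
    this subset is a $\PGL_{l_0}$-torsor, so it is irreducible of dimension
    $\dim \fg + l_0^2 - 1$. The remaining part of each $\Rep_l (U (\fg))$ has
    dimension less than $\dim \fg + l^2 - 1$. This gives the second estimate.
  \end{proof}
\end{proposition}

It remains to consider large $p$. The next lemma reduces a bound for $N (B)$ to
bounds along the strata of a decomposition of a central subalgebra.

\begin{lemma}
  \label{lemma:fibers}
  Let $z_1,\ldots,z_a \in B$ be central. For $\mu \in \kb^{\,a}$ put
  \[ B^\mu = (B \otimes_k k (\mu))/(z_1 - \mu_1, \ldots, z_a - \mu_a), \]
  and let $\Sigma_j = \{ \mu \mid \delta (B^\mu) = j \}$ for $0 \le j \le n$.
  Suppose that
  \[ N (B^\mu) \le C_1\,q^{\delta (B^\mu)} \text{ for } \mu \in k^a,
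    \qquad
    |\Sigma_j \cap k^a| \le C_2\,q^{\dim \Sigma_j} \text{ for all } j. \]
  Then $N (B) \le (n+1)\,C_1 C_2\,q^{\delta (B)}$.

  \begin{proof}
    Let $Z = Z_0 [z_1,\ldots,z_a] \subseteq B$. As $B$ is a faithful finite
    $Z$-module, $\delta (B^\mu)$ is the dimension of the fiber of
    $\Spec Z \to \mathbb{A}^a$ at $\mu$. Hence $\Sigma_j$ is constructible, and
    $j + \dim \Sigma_j \le \dim Z = \delta (B)$. By Schur's lemma,
    \[ N (B) = \sum_{\mu \in k^a} N (B^\mu) \le
      C_1 C_2 \sum_{0 \le j \le n} q^{j + \dim \Sigma_j}. \qedhere \]
  \end{proof}
\end{lemma}

\section{Case of semisimple Lie algebras}
\label{sec:semisimple}

In this section $p$ is large, and $\fg$ is an $n$-dimensional Lie algebra over
$k$ with nondegenerate Killing form. We use the notation of Appendix~\ref{app}.
Thus $\fg = \Lie (G)$ has rank $r$, the coadjoint quotient is
$\pi\colon \fg^* \to \fc = \ft^*/W$, and a central character of $U (\fg)$ is a
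pair $(\chi,\lambda) \in \fg^* \times \fc$ with $\pi (\chi) = \wp (\lambda)$.

The fibers of the Artin--Schreier map $\wp$ have size growing with $p$. We avoid
them by summing over $\lambda$ first.

\begin{proposition}
  \label{prop:ss-uniform}
  If $B$ is a quotient of $U (\fg)$ by relations of degree at most $m$, then
  $N (B) \le C\,q^{\delta (B)}$.

  \begin{proof}
    Let $V$ be the smallest $\ad \fg$-stable subspace containing the relations.
    A root subgroup $x_\alpha (t)$ acts on the elements of degree at most $m$ by
    a polynomial in $t$ of degree at most $3m$. For $p > 3m$ this polynomial is
    the truncated exponential of $t \ad e_\alpha$. Hence $V \otimes \kb$, and the
    ideal generated by it, are $G$-stable.

    We apply Lemma~\ref{lemma:fibers} to generators $z_1,\ldots,z_r$ of
    $U (\fg)^G$ of bounded degree. The fibers $B^\lambda$, for $\lambda \in \fc$,
    have presentations of bounded size which depend polynomially on $\lambda$.
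    By Lemma~\ref{lemma:constructible}, the sets $\Sigma_j$ are of bounded type.

    Fix $\lambda \in \fc (k)$, and let $Y \subseteq \fg^*$ be the set of
    $p$-characters of the simple $B^\lambda \otimes \kb$-modules. Since
    $B^\lambda$ is finite over the $p$-center, $\dim Y = \delta (B^\lambda)$. The
    set $Y$ is $G$-stable and lies in $\pi^{-1} (\wp (\lambda))$. So it is a
    union of boundedly many orbits, and in particular it is of bounded type. Each
    pair $(\chi,\lambda)$ belongs to boundedly many simple modules. Therefore
    $N (B^\lambda) \le C\,q^{\delta (B^\lambda)}$ by \eqref{eqn:LW}, as required.
  \end{proof}
\end{proposition}

To obtain a precise count for $U (\fg)$ itself, we compare the fibers of $\pi$
over $\lambda$ and over $\wp (\lambda)$. For $y \in \fc (k)$, let $\phi (y)$ be
the number of regular elements of $\fg^* (k)$ above $y$.

Represent a point of $\fc (k)$ by $\lambda \in \ft^*$. Choose $w \in W$ such that
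$wF (\lambda) = \lambda$, and put $\gamma = w\sigma$. Then
\begin{equation}
  \label{eqn:gamma}
  \langle \lambda, \gamma \alpha^\vee \rangle =
  \langle \lambda, \alpha^\vee \rangle^q
  \quad\text{for all } \alpha \in \Phi.
\end{equation}
We have $\gamma$-stable root subsystems
\[ \Phi_\lambda = \{ \alpha \mid \langle \lambda, \alpha^\vee \rangle = 0 \}
  \subseteq
  \Psi_\lambda = \{ \alpha \mid \langle \lambda, \alpha^\vee \rangle \in \FF_p \}
  = \Phi_{\wp (\lambda)}. \]
As $\wp (\lambda)$ is also fixed by $wF$, formula \eqref{eqn:phi} gives
\begin{equation}
  \label{eqn:D}
  \phi (\wp (\lambda)) = \phi (\lambda)\,D (\lambda), \qquad
  D (\lambda) = \det \bigl(1 - q^{-1} \gamma \bigm|
  \RR \Psi_\lambda / \RR \Phi_\lambda\bigr).
\end{equation}

\begin{lemma}
  \label{lemma:permutation}
  The element $\gamma$ permutes a basis of $\RR \Psi_\lambda / \RR \Phi_\lambda$.
  In particular,
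  \[ 1 - r/q \le D (\lambda) \le 1. \]

  \begin{proof}
    Using a $W\langle\sigma\rangle$-invariant inner product, we regard the
    coroots as vectors in $X_\RR$. Let $o$ be the order of $\gamma$, which is
    bounded. For $\alpha \in \Psi_\lambda \setminus \Phi_\lambda$, put
    $\beta = \sum_{0 \le i < o} \gamma^i \alpha^\vee$. By \eqref{eqn:gamma},
    \[ \langle \lambda,\beta \rangle =
      o\,\langle \lambda,\alpha^\vee \rangle \ne 0. \]
    If $\beta$ were in $\RR \Phi_\lambda$, then a bounded positive multiple of it
    would be an integral combination of coroots of $\Phi_\lambda$. This is
    impossible, since $p$ is large.

    Let $E$ be the space of $\gamma$-fixed vectors orthogonal to $\Phi_\lambda$.
    The orthogonal projection of $\beta$ to $\Phi_\lambda^\perp$ is a nonzero
    vector of $E$. It is not orthogonal to $\beta$, and hence not to $\alpha$.
    Consequently, for a general $v \in E$, the roots of $\Psi_\lambda$ orthogonal
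    to $v$ are exactly those of $\Phi_\lambda$.

    Choose a base $\Delta$ of $\Psi_\lambda$ for which $v$ is dominant. Then
    $\Delta \cap \Phi_\lambda$ is a base of $\Phi_\lambda$. The vector $v$ is
    also dominant for $\gamma \Delta$, so that $\gamma \Delta = u \Delta$ for
    some $u$ in the Weyl group of $\Phi_\lambda$. This $u$ acts trivially on
    $\RR \Psi_\lambda / \RR \Phi_\lambda$. Thus $\gamma$ permutes the basis
    formed by the images of $\Delta \setminus \Phi_\lambda$. If the cycles have
    lengths $d_i$, then $D (\lambda) = \prod_i (1 - q^{-d_i})$.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{prop:ss-sharp}
  If $\fg \ne 0$, then $q^n - C\,p\,q^{n-2} \le N (U (\fg)) < q^n$.

  \begin{proof}
    The number $N (U (\fg))$ is multiplicative for direct products of Lie
    algebras. It does not change under restriction of scalars, because in that
    case the Frobenius permutes the geometric factors cyclically. We may
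    therefore assume that $\Phi$ is irreducible.

    Let $\Xi \subseteq \fc (k)$ be the set of points with
    $\Psi_\lambda \ne \emptyset$. For each $w \in W$, the fixed points of $wF$
    form a $k$-structure on $\ft^*$, on which each coroot is a nonzero $k$-linear
    map to $\kb$. Hence $|\Xi| = O (p\,q^{r-1})$. In the same way, there are
    $O (q^{r-1})$ points with $\Phi_\lambda \ne \emptyset$.

    A fiber $\pi^{-1} (y)$ contains $O (q^{n-r-2})$ rational elements which are
    not regular, and it contains none if $\Phi_y = \emptyset$. This has two
    consequences. First,
    \[ \sum_{\lambda \in \fc (k)} \phi (\lambda) = q^n + O (q^{n-3}). \]
    Second, the number of absolutely simple modules whose $p$-character is not
    regular is $O (|\Xi|\,q^{n-r-2}) = O (p\,q^{n-3})$. A rational pair
    $(\chi,\lambda)$ with $\chi$ regular belongs to exactly one simple module,
    which is then fixed by the Frobenius. There are
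    $\sum_\lambda \phi (\wp (\lambda))$ such pairs. By \eqref{eqn:D},
    \begin{equation}
      \label{eqn:defect}
      q^n - N (U (\fg)) =
      \sum_{\lambda \in \Xi} \phi (\lambda)\,(1 - D (\lambda)) + O (p\,q^{n-3}).
    \end{equation}
    We have $\phi (\lambda) = q^{n-r}\,(1 + O (q^{-1}))$ by \eqref{eqn:phi}.
    Thanks to Lemma~\ref{lemma:permutation}, the terms of the sum are
    nonnegative, and the sum is $O (p\,q^{n-2})$.

    To finish, it suffices to show that the sum is at least $c\,p\,q^{n-2}$. The
    highest root $\alpha$ is fixed by $\sigma$, so there are $(p-1)\,q^{r-1}$
    points $\lambda \in (\ft^*)^F$ with
    $\langle \lambda,\alpha^\vee \rangle \in \FF_p^\times$. If such a point has a
    root $\beta \in \Psi_\lambda$ with $\sigma \beta \ne \beta$, then
    $\langle \lambda, \sigma \beta^\vee - \beta^\vee \rangle = 0$ by
    \eqref{eqn:gamma}. The forms $\alpha^\vee$ and
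    $\sigma \beta^\vee - \beta^\vee$ are linearly independent over $\RR$, and
    hence modulo a large prime. So this happens for $O (p\,q^{r-2})$ points. For
    the remaining points, $\sigma$ fixes $\Psi_\lambda$ pointwise and
    $\alpha \in \Psi_\lambda \setminus \Phi_\lambda$, which gives
    $D (\lambda) \le 1 - 1/q$. Their image in $\fc (k)$ has at least
    $c\,p\,q^{r-1}$ elements, and the claim follows.
  \end{proof}
\end{proposition}

\begin{example}
  For $\fg = \mathfrak{sl}_2$ and $p$ odd, the count can be made exactly. There
  are $q^3-1$ regular elements, and $p$ simple modules with $\chi = 0$. We have
  $D (\lambda) \ne 1$ for $(p-1)/2$ points of $\fc (k)$, and at each of them
  $\phi (\lambda) = q^2+q$ and $D (\lambda) = 1 - 1/q$. Therefore
  \[ N (U (\mathfrak{sl}_2)) = q^3 - \frac{(p-1)\,(q-1)}{2}. \]
  In particular, the error term in Theorem~\ref{thm:sharp} has the right order.
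\end{example}

\section{Compatibility with operations on Lie algebras}
\label{sec:operations}

A Lie algebra $\fg$ over $k$ is \textbf{restrictable} if $(\ad x)^p$ is an inner
derivation for each $x \in \fg$. By a theorem of Jacobson, such a $\fg$ admits a
$p$-operation $x \mapsto x^{[p]}$, and the elements $x^p - x^{[p]}$ are central
in $U (\fg)$ \cite[Chapter~2]{SF}. The property passes to quotients and to
extensions of the base field.

In the next three lemmas, $B$ is a quotient of $U (\fg)$ given by a presentation
of size $(n,m)$.

\begin{lemma}[$p$-envelopes]
  \label{lemma:envelope}
  There is a restrictable Lie algebra $\fg' \supseteq \fg$ such that
  $[\fg',\fg'] \subseteq \fg$, the codimension $b$ of $\fg$ is at most $n^2$, and
  $U (\fg') \cong U (\fg) [t_1,\ldots,t_b]$ with central variables $t_i$. If $B'$
  is the quotient of $U (\fg')$ by the relations of $B$, then
  \[ N (B') = q^b\,N (B), \qquad \delta (B') = \delta (B) + b. \]

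  \begin{proof}
    Let $L \subseteq U (\fg)$ be the span of all $x^{p^i}$ with $x \in \fg$ and
    $i \ge 0$. Then $[L,L] \subseteq \fg$, and $L$ is closed under $p$-th powers
    by Jacobson's formula. The kernel $L_0$ of $\ad\colon L \to \End (\fg)$ is
    central in $U (\fg)$ and has codimension at most $n^2$ in $L$. Choose a basis
    $y_1,\ldots,y_b$ of a complement to $\fg + L_0$ in $L$, and put
    $\fg' = \fg \oplus \bigoplus_i k y_i$. This is a Lie algebra, and it is
    restrictable because $L = \fg' + L_0$.

    The inclusion $\fg' \subseteq U (\fg)$ extends to a retraction
    $\rho\colon U (\fg') \to U (\fg)$. Put $t_i = y_i - \rho (y_i) \in U (\fg')$.
    These elements commute with $\fg$, and hence with $U (\fg)$. Moreover,
    \[ [y_j,t_i] = [y_j,y_i] - [\rho (y_j), \rho (y_i)] = 0, \]
    as $[y_j,y_i] \in \fg$. So the $t_i$ are central. By the PBW theorem, the
    monomials in the $t_i$ form a basis of $U (\fg')$ over $U (\fg)$. Finally,
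    $B' = B [t_1,\ldots,t_b]$.
  \end{proof}
\end{lemma}

Let $\fa \subseteq \fg$ be an abelian ideal. For $a \in \fa$ we have
$(\ad a)^2 = 0$, so $a^p$ is central in $U (\fg)$. For $\mu \in \fa^*$, put
\[ \fg_\mu = \{ x \in \fg \mid \mu ([x,\fa]) = 0 \}, \qquad
  b (\mu) = \dim \fg/\fg_\mu. \]
Then $\ker \mu$ is an ideal of $\fg_\mu$. If $\fg$ is restrictable, so is
$\fg_\mu$, since it is stable under any $p$-operation of $\fg$.

\begin{lemma}[Abelian ideals]
  \label{lemma:abelian}
  Suppose that $\fg$ is restrictable and $p > m$. There is a quotient $B_\mu$ of
  $U (\fg_\mu/\ker \mu)$ by relations of degree at most $m$, compatible with
  extension of the base field, such that
  \[ N \bigl(B/(a^p - \mu (a)^p \mid a \in \fa)\bigr) =
    q^{b (\mu)}\,N (B_\mu). \]
  If $B = U (\fg)$, then $B_\mu = U (\fg_\mu)/(a - \mu (a) \mid a \in \fa)$.

  \begin{proof}
    Put $b = b (\mu)$. Choose a basis $x_1,\ldots,x_b$ of a complement to
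    $\fg_\mu$, and elements $a_1,\ldots,a_b \in \fa$ such that the matrix
    $(\mu ([a_i,x_j]))$ is the identity. Let $Q$ be a $\fg_\mu$-module on which
    $\fa$ acts by $\mu$, and let $\xi \in k^b$. Define $M (Q,\xi)$ as the
    quotient of $U (\fg) \otimes_{U (\fg_\mu)} Q$ on which each
    $x_i^p - x_i^{[p]}$ acts by $\xi_i$. The PBW theorem gives
    \begin{equation}
      \label{eqn:induced}
      M (Q,\xi) = \bigoplus_{0 \le J_1,\ldots,J_b < p} x^J Q.
    \end{equation}

    Filter this module by $|J|$. All iterated brackets of $a \in \fa$ with the
    $x_j$ lie in $\fa$, so they act on $Q$ by scalars. It follows that
    $a - \mu (a)$ lowers the degree, and that $a_i - \mu (a_i)$ acts on the
    associated graded space as $\partial/\partial x_i$. A nonzero homogeneous
    polynomial of positive degree with exponents less than $p$ has a nonzero
    partial derivative. Therefore $Q$ is the common kernel of the commuting
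    nilpotent operators $a - \mu (a)$, and every nonzero submodule meets $Q$. In
    particular, if $Q$ is absolutely simple, so is $M (Q,\xi)$. The module
    $M (Q,\xi)$ determines $Q$ and $\xi$.

    Conversely, let $M$ be an absolutely simple $\fg$-module on which each $a^p$
    acts by $\mu (a)^p$. Let $Q \ne 0$ be the common kernel of the $a - \mu (a)$,
    and let $\xi_i \in k$ be the scalar by which $x_i^p - x_i^{[p]}$ acts. If
    $Q'$ is a simple $\fg_\mu$-submodule of $Q \otimes \kb$, then the natural map
    $M (Q',\xi) \to M \otimes \kb$ is a nonzero map of simple modules. Hence it
    is an isomorphism, and $Q' = Q \otimes \kb$. Thus $Q$ is absolutely simple
    and $M \cong M (Q,\xi)$.

    It remains to impose the relations of $B$. Let $V$ be the smallest
    $\ad \fg$-stable subspace containing them. Since $V\,U (\fg) = U (\fg)\,V$,
    the space $V$ annihilates $M (Q,\xi)$ if and only if it annihilates $Q$.
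    Write $v \in V$ as $\sum_J x^J u_J (v)$, with $u_J (v) \in U (\fg_\mu)$ of
    degree at most $m$. Here $|J| \le m < p$. By \eqref{eqn:induced}, we have
    $vQ = 0$ if and only if $u_J (v)\,Q = 0$ for all $J$. This condition does not
    involve $\xi$. We let $B_\mu$ be the quotient of $U (\fg_\mu)$ by all the
    $u_J (v)$ and all the $a - \mu (a)$.
  \end{proof}
\end{lemma}

A \textbf{Heisenberg ideal} of $\fg$ is an ideal $H \oplus kz$, where $z \ne 0$
is central in $\fg$, the space $H$ is nonzero, and $[v,v'] = \omega (v,v')\,z$
for a symplectic form $\omega$ on $H$. Given such an ideal, put
\[ \fh = \{ x \in \fg \mid [x,H] \subseteq H \}. \]
For $x \in \fg$, the $z$-component of $[x,v]$ is a linear form in $v \in H$, so
it equals $\omega (v_0,v)$ for a unique $v_0 \in H$. Hence $\fg = \fh \oplus H$.
The subalgebra $\fh$ contains $z$, and it is restrictable if $\fg$ is.

\begin{lemma}[Heisenberg ideals]
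  \label{lemma:Heisenberg}
  Suppose that $p > 2m$ and $\mu \in k^\times$. There is a quotient $B_\mu$ of
  $U (\fh)$ by relations of degree at most $m$, compatible with extension of the
  base field, such that
  \[ N (B/(z-\mu)) = q^{\dim H}\,N (B_\mu). \]
  If $B = U (\fg)$, then $B_\mu = U (\fh)/(z-\mu)$.

  \begin{proof}
    The space $H$ generates a Weyl algebra $\mathcal{D}$ inside
    $U (\fg)/(z-\mu)$. As $p \ne 2$, the symmetrized quadratic elements of
    $\mathcal{D}$ form a copy of $\mathfrak{sp} (H)$. The action of $\fh$ on $H$
    thus gives a Lie homomorphism $\theta\colon \fh \to \mathcal{D}$ such that
    $x - \theta (x)$ commutes with $\mathcal{D}$. The map
    $x \mapsto x - \theta (x)$ is again a Lie homomorphism, and by the PBW
    theorem it induces an isomorphism
    \[ \mathcal{D} \otimes U (\fh)/(z-\mu) \cong U (\fg)/(z-\mu). \]

    The absolutely simple modules of the left-hand side are the products
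    $P \otimes Q$ of absolutely simple modules of the factors. Let $v_i$ be a
    basis of $H$. Then $\mathcal{D}$ is an Azumaya algebra over the polynomial
    ring in the $v_i^p$. So there are $q^{\dim H}$ choices of $P$, and for each
    of them the monomials $v^J$ with exponents less than $p$ form a basis of
    $\End (P)$.

    A relation of $B$ takes the form $\sum_J v^J \otimes u_J$, where
    $|J| \le 2m < p$ and $u_J$ has degree at most $m$. It annihilates
    $P \otimes Q$ if and only if all the $u_J$ annihilate $Q$. We let $B_\mu$ be
    the quotient of $U (\fh)/(z-\mu)$ by these elements.
  \end{proof}
\end{lemma}

\begin{remark}
  \label{rmk:bounded}
  In both lemmas, a presentation of $B_\mu$ is obtained from the presentation of
  $B$, a basis of the given ideal, and the point $\mu$, by a bounded number of
  field operations and tests for vanishing. The $p$-operation does not enter
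  these formulas. By Lemma~\ref{lemma:constructible}, the level sets of
  $\mu \mapsto \delta (B_\mu)$ over $\kb$ are of bounded type. The same holds for
  $\mu \mapsto b (\mu)$.
\end{remark}

These operations suffice to reach the semisimple case.

\begin{lemma}
  \label{lemma:structure}
  If $p$ is large, every Lie algebra $\fg$ of dimension at most $n$ over $k$
  satisfies one of the following:
  \begin{enumerate}
  \item[a)] the Killing form of $\fg$ is nondegenerate;
  \item[b)] $\fg$ has an abelian ideal which is not central or has dimension at
    least $2$;
  \item[c)] the center of $\fg$ is a line $kz$, and $\fg = \fs \times kz$, where
    $\fs$ has nondegenerate Killing form (possibly $\fs = 0$);
  \item[d)] the center of $\fg$ is a line $kz$, and $\fg$ has a Heisenberg ideal
    $H \oplus kz$.
  \end{enumerate}

  \begin{proof}
    For fixed $n$, the assertion is a first-order sentence about the base field.
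    By the compactness theorem, it suffices to prove it over every field of
    characteristic $0$. Suppose that a) and b) fail. Then $\fg$ has a unique
    nonzero abelian ideal, which is a central line $kz$. The nilradical has no
    characteristic abelian ideal of dimension greater than $1$, so it is either
    $kz$ or a Heisenberg algebra \cite[4.6.2]{Dixmier}. In the second case we
    have d). In the first case, the radical $\mathfrak{r}$ satisfies
    $[\fg,\mathfrak{r}] \subseteq kz$. Then $\mathfrak{r}$ is nilpotent, so
    $\mathfrak{r} = kz$, and Levi's theorem gives c).
  \end{proof}
\end{lemma}

\section{Convergence results}
\label{sec:results}

We begin with the two statements over finite fields.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  By Lemma~\ref{lemma:envelope}, we may assume that $\fg$ is restrictable, after
  replacing $n$ with $n + n^2$. By Proposition~\ref{prop:fixed-p}, we may assume
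  that $p$ is large. We argue by induction on $\dim \fg$ among restrictable Lie
  algebras, the case $\fg = 0$ being trivial, and we follow the cases of
  Lemma~\ref{lemma:structure}.

  Case a) is Proposition~\ref{prop:ss-uniform}.

  In case b), let $\fa$ be the given ideal. We apply Lemma~\ref{lemma:fibers} to
  the $p$-th powers of a basis of $\fa$. We may index the fibers by
  $\mu \in \fa^* \otimes \kb$, since raising the coordinates to the $p$-th power
  changes neither dimensions nor numbers of $k$-points. By
  Lemma~\ref{lemma:abelian}, applied over all finite extensions of $k (\mu)$,
  and by Lemma~\ref{lemma:dimension},
  \[ \delta (B^\mu) = b (\mu) + \delta (B_\mu). \]
  So the sets $\Sigma_j$ satisfy \eqref{eqn:LW} by Remark~\ref{rmk:bounded}. For
  $\mu \in \fa^*$, our assumption on $\fa$ implies that $\ker \mu \ne 0$ or
  $\fg_\mu \ne \fg$. Thus the restrictable Lie algebra $\fg_\mu/\ker \mu$ has
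  smaller dimension than $\fg$, and by induction
  \[ N (B^\mu) = q^{b (\mu)}\,N (B_\mu) \le C\,q^{\delta (B^\mu)}. \]
  Lemma~\ref{lemma:fibers} now gives the result.

  In cases c) and d), we apply Lemma~\ref{lemma:fibers} to the element $z$. The
  sets $\Sigma_j$ are of bounded type by Lemma~\ref{lemma:constructible}. In
  case c), every fiber is a quotient of $U (\fs)$, and in case d) the fiber at
  $0$ is a quotient of $U (\fg/kz)$. The induction hypothesis applies to these
  directly. The other fibers in case d) are handled as in case b), using
  Lemma~\ref{lemma:Heisenberg} and $\dim \fh < \dim \fg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Write $\nu (B) = N (B)/q^{\delta (B)}$. We have to prove
  \begin{equation}
    \label{eqn:nu}
    1 - C\,p\,q^{-2} \le \nu (B) \le 1
  \end{equation}
  for $B = U (\fg)$. Passing to the Lie algebra $\fg'$ of
  Lemma~\ref{lemma:envelope} changes neither $\nu$ nor solvability. So we only
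  consider restrictable Lie algebras of bounded dimension, with $p$ large.

  For a nonzero central element $z \in \fg$, put $U_z (\fg) = U (\fg)/(z-1)$.
  This algebra has $\delta = \dim \fg - 1$. As $U (\fg) = U_z (\fg \times kz)$, it
  is enough to prove \eqref{eqn:nu} for $B = U_z (\fg)$. We show by induction on
  $\dim \fg$ that $\nu (U_z (\fg))$ is a convex combination of numbers
  $\nu (U (\fs))$, where $\fs$ runs over subquotients of $\fg$ with nondegenerate
  Killing form. Case a) of Lemma~\ref{lemma:structure} does not occur.

  In case b), there is an abelian ideal $\fa \supsetneq kz$. An absolutely simple
  $\fg$-module belonging to $\mu \in \fa^*$ is a $U_z (\fg)$-module exactly when
  $\mu (z) = 1$. For such $\mu$ we have $B_\mu = U_z (\fg_\mu/\ker \mu)$, with
  $b (\mu) + \delta (B_\mu) = \dim \fg - \dim \fa$. Hence
  Lemma~\ref{lemma:abelian} gives
  \[ \nu (U_z (\fg)) = \frac{1}{q^{\dim \fa - 1}}
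    \sum_{\mu (z) = 1} \nu (U_z (\fg_\mu/\ker \mu)). \]
  In case c), we have $U_z (\fg) = U (\fs)$. In case d),
  Lemma~\ref{lemma:Heisenberg} gives $\nu (U_z (\fg)) = \nu (U_z (\fh))$. This
  completes the induction.

  Now \eqref{eqn:nu} follows from Proposition~\ref{prop:ss-sharp}. If $\fg$ is
  solvable, only $\fs = 0$ occurs, and $\nu (U (\fg)) = 1$.

  Finally, let $\fg$ be nonsolvable. We prove $\nu (U (\fg)) < 1$ by induction on
  $\dim \fg$. If $\fg$ has no nonzero abelian ideal, then its Killing form is
  nondegenerate by Lemma~\ref{lemma:structure}, and
  Proposition~\ref{prop:ss-sharp} applies. Otherwise, let $\fa \ne 0$ be an
  abelian ideal. By Lemma~\ref{lemma:abelian}, $\nu (U (\fg))$ is the average of
  $\nu (B_\mu)$ over all $\mu \in \fa^*$. Each term is at most $1$ by
  \eqref{eqn:nu}. The term with $\mu = 0$ is $\nu (U (\fg/\fa))$, which is less
  than $1$ by induction.
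\end{proof}

We can now sum over all finite fields.

\begin{proof}[Proof of the main theorem]
  For a homomorphism $x\colon R \to k$, put $A_x = A \otimes_R k$. By Schur's
  lemma,
  \begin{equation}
    \label{eqn:base}
    N (A \otimes_\ZZ k) = \sum_{x\colon R \to k} N (A_x).
  \end{equation}

  In part 1), the module $A_1$ is a Lie algebra over $R$, and $U (A_1) \to A$ is
  surjective. The ring $U (A_1)$ is Noetherian, so the kernel is finitely
  generated. Since enveloping algebras commute with base change, all the $A_x$
  have presentations of one and the same size $(n,m)$.

  Decompose $\Spec R$ into finitely many locally closed subschemes $S_i$, over
  each of which the fibers of $\Spec \gr A$ have constant dimension $j_i$. We
  discard the strata with empty fibers. Then $\dim S_i + j_i \le \dim \gr A$. For
  $x \in S_i (k)$, the ring $\gr (A_x)$ is a quotient of $(\gr A) \otimes_R k$,
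  so $\delta (A_x) \le j_i$. By Theorem~\ref{thm:uniform} and \eqref{eqn:base},
  the Dirichlet series \eqref{eqn:log} is dominated, coefficient by coefficient,
  by
  \[ C \sum_i \log \zeta (S_i, s - j_i). \]
  This converges for $\Re s > \max_i (\dim S_i + j_i)$ by \cite{Serre}.

  In part 2), we have
  \[ \log E (s) = \sum_p \sum_{e \ge 1} \frac{p^{-es}}{e}
    \sum_{x\colon R \to \FF_{p^e}} \bigl(N (U (\fg_x)) - p^{en}\bigr). \]
  By Theorem~\ref{thm:sharp}, the part with $p > p_0$ is dominated by
  $C \log \zeta (R,s-n+1)$, which converges for $\Re s > d-1$. By
  Proposition~\ref{prop:fixed-p}, each prime $p \le p_0$ contributes a series
  dominated by a multiple of $\log \zeta (R/pR, s - n + \frac12)$. This converges
  for $\Re s > \dim R/pR + n - \frac12$. It remains to note that
  $\dim R/pR \le \dim R$, with strict inequality if $R$ is flat over $\ZZ$.
\end{proof}

\begin{remark}
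  Suppose that $R$ is a domain of characteristic $0$ and that $\fg$ is not
  solvable. Then $\fg_x$ is not solvable for $x$ in a dense open subset of
  $\Spec R$. By Theorem~\ref{thm:sharp}, $\log E (s)$ has a negative coefficient.
  So over such a base, Fukaya's identity $\zeta (U (\fg),s) = \zeta (R,s-n)$
  holds only for solvable Lie algebras.
\end{remark}

\begin{example}
  \label{ex:branch}
  Let $\fg$ be a Chevalley form over $\ZZ$ of a simple Lie algebra of dimension
  $n$, so that $d = n+1$. Let $\Phi^w$ be the set of roots fixed by $w \in W$,
  and put
  \[ \kappa = \frac{1}{|W|} \sum_{w \in W} \rk \Phi^w. \]
  We evaluate \eqref{eqn:defect} for $q = p$. A sum over $\fc (k)$ is the
  average, over $w \in W$, of the corresponding sums over $(\ft^*)^{wF}$. By
  \eqref{eqn:gamma}, all but $O (p^{r-1})$ of the $p^r$ points of $(\ft^*)^{wF}$
  have $\Phi_\lambda = \emptyset$ and $\Psi_\lambda = \Phi^w$. For these points,
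  $D (\lambda) = (1 - 1/p)^{\rk \Phi^w}$. Therefore
  \[ N (U (\fg) \otimes \FF_p) = p^n - \kappa\,p^{n-1} + O (p^{n-2}). \]
  Together with the estimates of Theorem~\ref{thm:sharp} and
  Proposition~\ref{prop:fixed-p}, this shows that
  $\log E (s) + \kappa \sum_p p^{n-1-s}$ is holomorphic for
  $\Re s > n - \frac12$. As $\zeta (\ZZ,0) \ne 0$, the continuation of
  $\zeta (U (\fg),s)$ is asymptotic to a nonzero multiple of $(s-n)^\kappa$ as
  $s \to n^+$.

  For $\mathfrak{sl}_l$, a permutation with $f$ fixed points has
  $\rk \Phi^w = \max (f-1,0)$. The mean of $f$ is $1$, so $\kappa$ is the
  proportion of permutations with $f = 0$. In particular $0 < \kappa < 1$, and
  $\zeta (U (\mathfrak{sl}_l),s)$ has no meromorphic continuation to $s = d-1$.
\end{example}

\begin{example}
  \label{ex:divergence}
  Polynomial growth alone does not imply convergence, as one sees from a monomial
  algebra of a well-known kind. Let
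  \[ A = \FF_p \langle x,y \rangle / (y x^i y x^j y \mid i \ne j). \]
  Its nonzero words are $x^a$ and $x^a y\,(x^i y)^b x^c$, so $\delta (A) \le 4$.
  For $l \ge 1$, let $x$ act on $\FF_p^l$ by the nilpotent shift
  $e_1 \mapsto e_2 \mapsto \cdots \mapsto e_l \mapsto 0$. Let $y$ send $e_l$ to
  $e_1$ and annihilate the other basis vectors. Then $y x^i y = 0$ unless
  $i = l-1$, so the relations hold. The operators $x^a y x^c$ include all matrix
  units, so the module is absolutely simple. Hence $N (A) = \infty$, and
  $\zeta (A,s)$ diverges for every $s$.
\end{example}

\appendix

\section{Representations of semisimple Lie algebras}
\label{app}

We state here the known results used in \S\ref{sec:semisimple}. Let $\fg$ be an
$n$-dimensional Lie algebra over $k$ with nondegenerate Killing form, and let $p$
be large with respect to $n$. Then $\fg = \Lie (G)$ for a simply connected
semisimple $k$-group $G$ \cite{Seligman}.

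Fix a maximal torus contained in a Borel subgroup, both defined over $k$. Let $r$
be the rank, $X$ the character lattice, $\Phi$ the root system, and $W$ the Weyl
group. The Frobenius of $k$ acts on $\ft^* = X \otimes \kb$ by
$F (x \otimes t) = \sigma (x) \otimes t^q$, where $\sigma$ is a diagram
automorphism. For $\mu \in \ft^*$, let $\Phi_\mu$ be the set of roots $\alpha$
with $\langle \mu,\alpha^\vee \rangle = 0$. Put $\fc = \ft^*/W$, and let
$\pi\colon \fg^* \to \fc$ be the coadjoint quotient. The map
\[ \wp\colon \ft^* \to \ft^*, \qquad
  x \otimes t \mapsto x \otimes (t - t^{1/p}), \]
commutes with $W$ and $F$, so it acts on the $\kb$-points of $\fc$.

\begin{enumerate}
\item[1)] \textbf{Coadjoint orbits} \cite{Jantzen-orbits}. A geometric fiber of
  $\pi$ consists of boundedly many $G$-orbits. Exactly one of them, the regular
  orbit, has dimension $n-r$. The others have dimension at most $n-r-2$, and
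  there are no others above $\mu$ if $\Phi_\mu = \emptyset$.

  The stabilizer $I$ of a regular element with semisimple part $\mu$ is
  commutative of dimension $r$. Its identity component $I^\circ$ is the product
  of a connected unipotent group and the central torus of the Levi subgroup with
  root system $\Phi_\mu$. If $wF (\mu) = \mu$, then by Lang's theorem the regular
  orbit above $\mu$ has $|G (k)|/|I^\circ (k)|$ rational points. That is,
  \begin{equation}
    \label{eqn:phi}
    \phi (\mu) = \frac{|G (k)|}
    {q^r \det \bigl(1 - q^{-1} w\sigma \bigm| X_\RR/\RR \Phi_\mu\bigr)}.
  \end{equation}
  Moreover, $|G (k)| = q^n\,(1 + O (q^{-1}))$.

\item[2)] \textbf{The center} \cite{Veldkamp}. The algebra $U (\fg)^G$ is central
  and is a polynomial ring in $r$ generators of bounded degree. The
  Harish-Chandra isomorphism identifies its spectrum with $\fc$. The center of
  $U (\fg)$ is generated by $U (\fg)^G$ and the $p$-center, which is generated by
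  the elements $x^p - x^{[p]}$. These elements act on a simple
  $\fg \otimes \kb$-module by $\chi (x)^p$, where $\chi \in \fg^* \otimes \kb$ is
  the \textbf{$p$-character} of the module. In this way the $\kb$-points of the
  center are identified, compatibly with the Frobenius, with the pairs
  $(\chi,\lambda) \in \fg^* \times \fc$ such that $\pi (\chi) = \wp (\lambda)$.

\item[3)] \textbf{Regular $p$-characters}. If $\chi$ is regular, exactly one
  simple module has central character $(\chi,\lambda)$. Indeed, by Premet's
  theorem \cite{Premet}, such a module has the maximal possible dimension
  $p^{(n-r)/2}$, so $(\chi,\lambda)$ lies in the Azumaya locus \cite{BG}.

\item[4)] \textbf{Arbitrary $p$-characters}. The number of simple modules with a
  given central character is bounded in terms of $n$. For $\chi$ nilpotent and
  $\lambda$ regular, Bezrukavnikov, Mirkovi\'c, and Rumynin \cite{BMR} prove that
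  it is the total dimension of the cohomology of the Springer fiber of $\chi$.
  For singular $\lambda$ it is no larger, because translation to a wall takes a
  simple module to a simple module or to zero, and yields all simple modules
  there \cite{Jantzen-1999}. The case of general $\chi$ reduces to the nilpotent
  case for a Levi subalgebra, by the Morita equivalence of \cite{WK,FP}. Under
  this equivalence, a central character of $\fg$ corresponds to at most $|W|$
  central characters of the Levi subalgebra.
\end{enumerate}

\end{document}
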